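\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\homog}{hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[]{Bisection cones and the Erd\H{o}s--Anning theorem in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Integer distances, bisectors, strictly convex norms, smoothness of norms}
\subjclass[2020]{52C10, 52A21, 46B20}

\begin{document}
\maketitle

\begin{abstract}
An infinite subset of Euclidean space in which all distances are integers lies on a line. Eppstein (2024) extended this theorem of Anning and Erd\H{o}s to all strictly convex norms in the plane. We show that the extension is false in every dimension $d\geq 3$, and we determine the smoothness needed to restore it. The theorem holds for every strictly convex norm with Lipschitz derivative, and it fails for some strictly convex norm under any weaker modulus of continuity. It holds for all $q$-convex norms of class $C^{1,\alpha}$ if and only if $\alpha>1-1/q$. We also prove it for the $\ell_p$-norm for all $1<p<\infty$ in arbitrary dimension. One inequality that we use is related to the description of bisectors by bisection cones due to Jal and Jochemko.
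\end{abstract}

\section{Introduction}

An integer distance set is a set of points whose pairwise distances are all integers. In 1945, Anning and Erd\H{o}s~\cite{AE} proved that an infinite integer distance set in the Euclidean plane is collinear, and they stated the same for higher dimensions. A second proof by Erd\H{o}s~\cite{Erdos} is an argument about bisectors. A point at integer distance from two sites $a,b$ lies on one of finitely many weighted bisectors
\[
\{x \colon \|x-a\|-\|x-b\|=h\}\, , \qquad h\in\Z\, ,
\]
and the weighted bisectors of three non-collinear sites have only finitely many common points.

We say that a norm on $\R^d$ has the Erd\H{o}s--Anning property if all its infinite integer distance sets are collinear. Strict convexity is necessary for this (Example~\ref{ex:flat}). Eppstein~\cite[Theorem 2]{Eppstein1} proved that it is also sufficient when $d=2$, by bounding the number of common points of weighted bisectors. For $d\geq 3$ there is no such bound: four points can lie on arbitrarily many spheres of a suitable smooth norm~\cite{IKLM}. Eppstein points to obstacles to extending his method to higher dimensions~\cite{Eppstein2}. To our knowledge it has remained open whether strict convexity suffices there.

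In this article we answer that question. Instead of counting the points on several bisectors, we bound differences of distances by supporting functionals. A similar bound appears in the work of Jal and Jochemko~\cite{JJ}. To two facets $F,G$ of a polyhedral unit ball they attach a \textit{bisection cone}, which consists of the differences of sites whose bisector has a cell of type $(F,G)$. They identify it as the slice at height zero of a difference of two homogenized cones. The slices at other heights describe weighted bisectors. Seen from a distant point of an integer distance set, the other points must fit into thin wedges bounding these cones. Whether they can do so depends on how fast the supporting hyperplanes of the unit ball turn.\\

\textit{Main contributions:}
The answer is negative, and the borderline is Lipschitz continuity of the derivative of the norm.
\begin{itemize}
\item In every dimension, a strictly convex norm of class $C^{1,1}$ has the Erd\H{o}s--Anning property (Theorem~\ref{thm:smooth}). No lower bound on the curvature is needed.
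\item Let $d\geq 3$ and let $\mu$ be any modulus of continuity with $\mu(t)/t\to\infty$ as $t\to0$. Then some strictly convex norm of class $C^{1,\mu}$ on $\R^d$ has an infinite integer distance set with no $d+1$ points on a hyperplane (Theorem~\ref{thm:counter}).
\item Convexity can make up for smoothness. For $d\geq 3$, all $q$-convex norms of class $C^{1,\alpha}$ on $\R^d$ have the property if and only if $\alpha>1-1/q$ (Corollary~\ref{cor:dichotomy}).
\item For $d\geq 2$, the $\ell_p$-norm on $\R^d$ has the property if and only if $1<p<\infty$ (Theorem~\ref{thm:lp}). The range $p\leq 3/2$ lies outside the previous criterion and needs a different argument.
\end{itemize}
Our positive results are qualitative. They do not bound the size of a non-collinear integer distance set.\\

\textit{Related work:}
The closest earlier work is that of Eppstein. In~\cite{Eppstein1} he treats strictly convex distance functions in the plane and several classes of surfaces, and in~\cite{Eppstein2} he turns to Euclidean and hyperbolic spaces of higher dimension. For the size and structure of finite integer distance sets in the Euclidean plane, see Solymosi~\cite{Solymosi} and Greenfeld, Iliopoulou and Peluse~\cite{GIP}. The cell structure of polyhedral bisectors underlying~\cite{JJ} was studied by Criado, Joswig and Santos~\cite{CJS}.

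Playing integrality against the asymptotics of distances to a far point goes back to~\cite{AE}, and the limit functional in Section~\ref{sec:cones} is a Busemann function up to sign. The interpolation of convex functions by convex envelopes in Lemma~\ref{lem:extension} is the method of Azagra, Le Gruyer and Mudarra~\cite{ALM}.\\

\textit{Outline:}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:cones} we lift bisection cones to arbitrary heights and derive the structure of a non-collinear infinite integer distance set. Sections~\ref{sec:smooth} and~\ref{sec:lp} rule out this structure for sufficiently smooth norms and for $\ell_p$-norms. In Section~\ref{sec:counter} we construct norms that realize it. Section~\ref{sec:outlook} contains two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\|\cdot\|$ is a norm on $\R^d$ with unit ball $K$, and $|\cdot|$ is the Euclidean norm. The norm is \textbf{strictly convex} if its unit sphere contains no segment. It is \textbf{smooth} if it is differentiable away from the origin. In that case its derivative $u_x$ at $x\neq0$ is the unique linear functional of dual norm one with $u_x(x)=\|x\|$. The map $x\mapsto u_x$ is continuous and depends only on $x/\|x\|$.

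A \textbf{modulus} is a continuous, concave, non-decreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu(t)>0$ for $t>0$. Then $\mu$ is subadditive and $\mu(t)/t$ is non-increasing. In particular,
\begin{equation}\label{eq:concave}
\mu(\lambda t)\ \leq\ \lambda\mu(t)\qquad\text{for all }\lambda\geq1\, .
\end{equation}
A map $\Phi$ is \textbf{$\mu$-continuous} if $|\Phi(x)-\Phi(y)|\leq C\mu(|x-y|)$ for some constant $C$. A Lipschitz map on a bounded set is $\mu$-continuous for every modulus $\mu$.

\begin{dfn}
A smooth norm is of \textbf{class $C^{1,\mu}$} if $x\mapsto u_x$ is $\mu$-continuous on the unit sphere. For $\mu(t)=t^\alpha$ with $0<\alpha\leq1$ we write $C^{1,\alpha}$. For $2\leq q<\infty$, a smooth norm is \textbf{$q$-convex} if there is a $\kappa>0$ such that
\[
1-u_x(y)\ \geq\ \kappa\|x-y\|^q\qquad\text{for all unit vectors }x,y\, .
\]
\end{dfn}

The last condition says that the modulus of convexity has power type $q$. It implies strict convexity. For a differentiable function $f$ we write
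\[
D_f(v,w)\ =\ f(v)-f(w)-\nabla f(w)\cdot(v-w)\, .
\]
If $f$ is convex, then $0\leq D_f(v,w)\leq|\nabla f(v)-\nabla f(w)|\,|v-w|$.

\begin{example}\label{ex:flat}
Suppose that the unit sphere contains a segment with endpoints $v\neq w$. Then $\|nv+w\|=n+1$ for all $n\geq0$. Hence $\{-w,0,v,2v,\ldots\}$ is an infinite integer distance set that is not collinear.
\end{example}

\section{Bisection cones and integer distances}\label{sec:cones}

For a proper face $F$ of $K$, let $C_F$ be the cone that it generates and let
\[
\homog(F)\ =\ \{(x,\|x\|)\colon x\in C_F\}\ \subset\ \R^{d+1}\, .
\]
We define the \textbf{lifted bisection cone} of two proper faces $F,G$ as
\[
\widehat{\mathcal B}_{F,G}\ =\ \homog(F)+(-\homog(G))\, .
\]
When $F,G$ are facets of a polytope, its slice at height zero is the bisection cone of~\cite[Proposition 3.1]{JJ}. The next statement extends that description, and the half-space containment in~\cite[Proposition 3.5]{JJ}, to all heights.

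\begin{prop}\label{prop:wedge}
A pair $(a,h)$ lies in $\widehat{\mathcal B}_{F,G}$ if and only if $\|x\|-\|x-a\|=h$ for some $x\in C_F\cap(a+C_G)$. If $u,v$ are functionals of dual norm one that equal $1$ on $F$ and $G$, respectively, then
\[
\widehat{\mathcal B}_{F,G}\ \subseteq\ \{(a,h)\colon v(a)\leq h\leq u(a)\}\, .
\]
\end{prop}

\begin{proof}
The elements of $\widehat{\mathcal B}_{F,G}$ are the pairs $(a,h)=(x-x',\|x\|-\|x'\|)$ with $x\in C_F$ and $x'\in C_G$. This is the first claim. For such a pair, $u(a)=\|x\|-u(x')\geq h$ and $v(a)=v(x)-\|x'\|\leq h$.
\end{proof}

For a smooth norm we may take the faces exposed by $u_x$ and $u_{x-a}$. This gives
\begin{equation}\label{eq:wedge}
u_{x-a}(a)\ \leq\ \|x\|-\|x-a\|\ \leq\ u_x(a)\qquad\text{for all }x\neq0,a\, .
\end{equation}
The wedge closes up as $x$ tends to infinity. If the height is an integer, it must therefore be equal to its limit from some point on.

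\begin{prop}\label{prop:structure}
Let the norm be smooth and strictly convex. Let $S$ be an infinite integer distance set that contains $0$ and is not collinear. Then there are a unit vector $\omega$ and distinct points $y_1,y_2,\ldots\in S$ with $\|y_n\|\to\infty$ and $y_n/\|y_n\|\to\omega$ such that, with
\[
u=u_\omega\qquad\text{and}\qquad g(z)=\|z\|-u(z)\, ,
\]
the following hold.
\begin{itemize}
\item[(i)] For each $x\in S$ and all sufficiently large $n$ we have $\|y_n\|-\|y_n-x\|=u(x)$. Equivalently, $g(y_n-x)=g(y_n)$.
\item[(ii)] $g(y_n)\geq1$ for all $n$.
\end{itemize}
\end{prop}

\begin{proof}
Distinct points of $S$ have distance at least $1$, so $S$ is unbounded. Choose distinct $y_n\in S$ that tend to infinity and whose directions converge to some $\omega$. For $x\in S$, both $u_{y_n}$ and $u_{y_n-x}$ tend to $u$. By~\eqref{eq:wedge}, the integers $\|y_n\|-\|y_n-x\|$ converge to $u(x)$. This proves (i), and it shows that $u(x)\in\Z$ for all $x\in S$.

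Consequently, each $g(y_n)$ is a non-negative integer. By strict convexity, $g$ vanishes only on the ray $\R_{\geq0}\,\omega$. Suppose that $g(y_n)=0$ for infinitely many $n$. Given $x\in S$, part (i) then provides an $n$ for which both $y_n$ and $y_n-x$ lie on this ray. Thus $S\subset\R\omega$, a contradiction. Discarding finitely many $y_n$ gives (ii).
\end{proof}

\section{Smooth norms}\label{sec:smooth}

In this section we show that the two conditions of Proposition~\ref{prop:structure} are incompatible when the wedges in~\eqref{eq:wedge} close up fast enough.

\begin{thm}\label{thm:smooth}
A norm on $\R^d$ has the Erd\H{o}s--Anning property in each of the following cases.
\begin{itemize}
\item[(i)] It is strictly convex and of class $C^{1,1}$.
\item[(ii)] It is $q$-convex and of class $C^{1,\alpha}$, where $\alpha>1-1/q$.
\end{itemize}
\end{thm}

\begin{proof}
In case (i) put $\alpha=1$. Suppose that $S$ is an infinite integer distance set that is not collinear. After a translation we have $0\in S$, and we take $y_n,\omega,u,g$ from Proposition~\ref{prop:structure}. Put
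\[
R_n=\|y_n\|\, ,\qquad\varepsilon_n=\|y_n/R_n-\omega\|\, ,\qquad\varphi_n=u_{y_n}-u\, .
\]
Below, $C$ denotes constants that do not depend on $n$.

Fix $x\in S$. For large $n$, inequality~\eqref{eq:wedge} and Proposition~\ref{prop:structure}(i) give $u_{y_n-x}(x)\leq u(x)\leq u_{y_n}(x)$. The unit vectors in the directions of $y_n$ and $y_n-x$ are at distance at most $2\|x\|/R_n$. Hence
\[
0\ \leq\ \varphi_n(x)\ \leq\ (u_{y_n}-u_{y_n-x})(x)\ \leq\ CR_n^{-\alpha}\, .
\]
We apply this to a basis of the linear span $V$ of $S$ chosen from $S$. It follows that $|\varphi_n(z)|\leq CR_n^{-\alpha}\|z\|$ for all $z\in V$ and all large $n$.

Now $\omega\in V$, and we have $\varphi_n(y_n)=g(y_n)$ and $\varphi_n(\omega)=u_{y_n}(\omega)-1\leq0$. Therefore
\begin{equation}\label{eq:main}
1\ \leq\ g(y_n)\ \leq\ \varphi_n(y_n-R_n\omega)\ \leq\ CR_n^{1-\alpha}\varepsilon_n\, .
\end{equation}
Since $\varepsilon_n\to0$, this is a contradiction in case (i).

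In case (ii) we also have $g(y_n)=R_n(1-u(y_n/R_n))\geq\kappa R_n\varepsilon_n^q$. Together with~\eqref{eq:main} this yields $\varepsilon_n^{q-1}\leq CR_n^{-\alpha}$. Substituting into~\eqref{eq:main}, we obtain $1\leq CR_n^{1-\alpha q/(q-1)}$. The exponent is negative, which is again a contradiction.
\end{proof}

By Example~\ref{ex:flat}, a norm of class $C^{1,1}$ thus has the Erd\H{o}s--Anning property if and only if it is strictly convex. The proof does not use the symmetry of $K$, so it also applies to asymmetric convex distance functions.

\begin{cor}\label{cor:Lp}
For $3/2<p<\infty$, every finite-dimensional subspace of $L_p$ or of the Schatten class $S_p$ has the Erd\H{o}s--Anning property.
\end{cor}

\begin{proof}
These spaces have modulus of convexity of power type $\max(p,2)$ and modulus of smoothness of power type $\min(p,2)$~\cite{BCL}. The latter means that the norm is of class $C^{1,\alpha}$ with $\alpha=\min(p-1,1)$; see~\cite[Chapter IV]{DGZ}. Apply Theorem~\ref{thm:smooth}.
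\end{proof}

\section{$\ell_p$-norms}\label{sec:lp}

For $p\leq3/2$ the $\ell_p$-norm is not smooth enough for Theorem~\ref{thm:smooth}. We use instead that it is analytic on each open orthant. The plan is to replace the sequence $y_n$ by an analytic curve, and to continue the identity $g(y-x)=g(y)$ along that curve up to $y=x$.

In this section, \textbf{definable} means definable with parameters in the structure $\R_{\mathrm{an},\exp}$. The $\ell_p$-norm is definable for every real $p\geq1$. This structure is o-minimal and admits analytic cell decomposition~\cite{DM}. We use the following standard consequences; see also~\cite{Dries}.
\begin{itemize}
\item[(O1)] Every definable set is a finite union of analytic cells. A cell of dimension $e$ is an analytic manifold that is definably homeomorphic to $\R^e$. A definable subset with empty interior in the cell has dimension less than $e$.
\item[(O2)] Definable maps do not increase dimension. In a definable family of sets, the parameters whose fibre has dimension $i$ form a definable set. If it has dimension $i'$, then the disjoint union of these fibres has dimension $i+i'$.
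\item[(O3)] A definable family of non-empty sets has a definable choice function.
\item[(O4)] A definable function of one variable is, for large arguments, analytic and either constant or strictly monotone.
\end{itemize}

\begin{thm}\label{thm:lp}
For $d\geq2$, the $\ell_p$-norm on $\R^d$ has the Erd\H{o}s--Anning property if and only if $1<p<\infty$.
\end{thm}

\begin{proof}
For $p\in\{1,\infty\}$ the lattice $\Z^d$ is an integer distance set. Let $1<p<\infty$, so that the norm is smooth and strictly convex. Suppose that the property fails, and take $y_n$ and $g$ from Proposition~\ref{prop:structure}. Passing to a subsequence, we may assume that
\[
g(y_n-y_m)=g(y_n)\qquad\text{for all }m<n\, ,
\]
and that each coordinate of $y_n$ is constant or strictly monotone in $n$. Let $I\neq\varnothing$ be the set of non-constant coordinates. After changing signs, the $i$-th coordinate increases to a limit $\lambda_i\in\R\cup\{\infty\}$ for each $i\in I$.

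Let $Y$ be the set of all $y$ such that $g(y)\geq1$, $y_i<\lambda_i$ for $i\in I$, and $y$ agrees with the sequence in the coordinates outside $I$. For $x,y\in Y$ write $x\prec y$ if $x_i<y_i$ for all $i\in I$. On such pairs,
\begin{equation}\label{eq:analytic}
g(y-x)\ =\ \Big(\sum_{i\in I}(y_i-x_i)^p\Big)^{1/p}-u(y-x)
\end{equation}
is an analytic expression in $x$ and $y$.

Among the definable subsets of $Y$ that contain infinitely many $y_n$, choose one, $M$, of least dimension $e$. Then $e\geq1$, and by (O1) we may take $M$ to be an analytic cell. We discard all $y_n\notin M$. By minimality, a definable subset of $M$ of dimension less than $e$ contains only finitely many $y_n$.

\textsc{A finite test set:}
We first claim that a definable set $T\subseteq M^k$ with $\dim T<ke$ misses some $k$-tuple of points of the sequence. For $k=1$ this is the minimality of $e$. For $k>1$, the points $x\in M$ whose fibre $T_x\subseteq M^{k-1}$ has dimension $(k-1)e$ form a definable set of dimension less than $e$, by (O2). Choose $y_m$ outside this set and apply induction to $T_{y_m}$.

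For $y\in M$ let
\[
Z(y)\ =\ \{x\in M\colon g(y-x)=g(y)\}\, ,
\]
and let $Z'(y)$ be the set of points of $Z(y)$ that are not interior to it in $M$. Then $\dim Z'(y)<e$. For $k=e+1$, the set $T=\bigcup_{y\in M}Z'(y)^k$ is definable and has dimension at most $e+k(e-1)<ke$. By the claim, there is a finite set $A$ of points of the sequence that is not contained in any $Z'(y)$.

\textsc{A curve:}
Fix a definable homeomorphism $\R^e\to M$, and let $M_t$ be the image of the closed ball of radius $t$ around the origin. The sets $M_t$ are compact and connected, and they exhaust $M$. Choose $t_0$ with $A\subset M_{t_0}$, and let $t\geq t_0$.

For large $n$ we have $A\subset Z(y_n)$ and, by compactness, $x\prec y_n$ for all $x\in M_t$. By the choice of $A$, some point of $A$ is interior to $Z(y_n)$. The function $x\mapsto g(y_n-x)-g(y_n)$ is analytic on the open subset $\{x\in M\colon x\prec y_n\}$ of $M$. It therefore vanishes on the connected component that contains $M_t$.

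Thus, for each $t\geq t_0$, there is a $y\in M$ such that $x\prec y$ and $g(y-x)=g(y)$ for all $x\in M_t$. By (O3) we can choose $y=\gamma(t)$ definably. By (O4) there is a $t_1$ such that, on $(t_1,\infty)$, the maps $\gamma$ and $g\circ\gamma$ are analytic and each coordinate of $\gamma$ is constant or strictly monotone.

\textsc{Continuation:}
Fix $s>t_1$. For all large $t$ we have $\gamma(s)\in M_t$, and hence
\[
\gamma(s)\prec\gamma(t)\qquad\text{and}\qquad g(\gamma(t)-\gamma(s))=g(\gamma(t))\, .
\]
The first relation shows that the coordinates of $\gamma$ indexed by $I$ are strictly increasing on $(t_1,\infty)$. So it holds for all $t>s$. By~\eqref{eq:analytic}, both sides of the second relation are then analytic on $(s,\infty)$, and so they agree on this whole interval. Letting $t\to s$ gives $g(\gamma(s))=g(0)=0$. This contradicts $\gamma(s)\in Y$.
\end{proof}

\section{Norms without the Erd\H{o}s--Anning property}\label{sec:counter}

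Throughout this section $d\geq3$, and we write points of $\R^d$ as $z=(z',z_d)$ with $z'\in\R^{d-1}$. We construct integer points $y_n$ with last coordinates $c_n$, together with a norm such that
\[
\|y_n-y_m\|\ =\ c_n-c_m+1\qquad\text{for }m<n\, .
\]
So each point lies on a weighted bisector of any two earlier ones, as Proposition~\ref{prop:structure} demands. We first prescribe one supporting hyperplane for each difference $y_n-y_m$, as for a polyhedral norm, and then round off. We work in the chart $z_d=1$. The first two lemmas carry out the rounding.

\begin{lem}\label{lem:extension}
Let $\mu$ be a modulus and $M>0$. Let $(w_i,\ell_i)$ be a non-empty family of points and affine functions on $\R^{d-1}$ such that
\[
\ell_i(w)-\ell_{i'}(w)\ \leq\ M\,|w-w_{i'}|\,\mu(|w-w_{i'}|)\qquad\text{for all }i,i'\text{ and }w\, .
\]
Then there is a differentiable convex function $F$ with $\mu$-continuous gradient such that $F(w_i)=\ell_i(w_i)$ for all $i$.
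\end{lem}

\begin{proof}
Let $\Psi(w)=\int_0^{|w|}\mu(t)\,dt$. By concavity, $\Psi(w)\geq|w|\mu(|w|)/2$. The gradient $\nabla\Psi(w)=\mu(|w|)w/|w|$ satisfies
\[
|\nabla\Psi(v)-\nabla\Psi(w)|\ \leq\ 3\mu(|v-w|)\, .
\]
To see this, let $|w|\leq|v|$. If $|v-w|\geq|v|$, then both gradients have length at most $\mu(|v-w|)$. Otherwise their difference has length at most $\mu(|v|)-\mu(|w|)+2|v-w|\mu(|v|)/|v|$, which is at most $3\mu(|v-w|)$.

By~\eqref{eq:concave}, each of the functions $f_i(w)=\ell_i(w)+2M\Psi(w-w_i)$ therefore satisfies
\begin{equation}\label{eq:second}
f(w+h)+f(w-h)-2f(w)\ \leq\ 12M|h|\mu(|h|)\, .
\end{equation}
Let $F(w)$ be the infimum of $\sum_\nu\lambda_\nu f_{i_\nu}(x_\nu)$ over all finite convex combinations $w=\sum_\nu\lambda_\nu x_\nu$ and all choices of indices $i_\nu$. By assumption $\ell_i\leq f_{i'}$ for all $i,i'$, and so $\ell_i\leq F\leq f_i$. Hence $F$ is a finite convex function with $F(w_i)=\ell_i(w_i)$. Replacing every $x_\nu$ by $x_\nu\pm h$ shows that $F$ satisfies~\eqref{eq:second} as well.

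For a subgradient $\zeta$ of $F$ at $w$ it follows that
\[
0\ \leq\ F(w+h)-F(w)-\zeta\cdot h\ \leq\ 12M|h|\mu(|h|)\, ,
\]
so $F$ is differentiable. Finally, for every $h$ with $|h|=|v-w|$,
\[
(\nabla F(v)-\nabla F(w))\cdot h\ \leq\ D_F(v+h,w)-D_F(v,w)\ \leq\ 48M|h|\mu(|h|)\, .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:norm}
Let $F$ be a differentiable, strictly convex function on $\R^{d-1}$ with $F(0)=0$, whose gradient is $\mu$-continuous on bounded sets. Then there is a strictly convex norm of class $C^{1,\mu}$ on $\R^d$ with $\|(w,1)\|=1+F(w)$ for all $w$ near $0$. If $D_F(v,w)\geq\kappa|v-w|^q$ for some $\kappa>0$ and $q\geq2$, then this norm is $q$-convex.
\end{lem}

\begin{proof}
Let $E(w)=(1/4+L^2|w|^2)^{1/2}$, where $L>0$ is so large that $E\geq F+2$ for $1\leq|w|\leq2$. Let $\chi$ be a $C^\infty$ convex function on $\R$ with $\chi(s)=|s|/2$ for $|s|\geq1/4$. Define
\[
H\ =\ \tfrac12(1+F+E)+\chi(1+F-E)\quad\text{for }|w|\leq2\, ,\qquad H=E\quad\text{for }|w|\geq1\, .
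\]
The two formulas agree where both apply. We have $H\geq E>0$ everywhere and $H=1+F$ near $0$. The gradient of $H$ is $\mu$-continuous on bounded sets. For $|v|,|w|\leq2$, the convexity of $\chi$ gives
\begin{equation}\label{eq:DH}
D_H(v,w)\ \geq\ \theta D_F(v,w)+(1-\theta)D_E(v,w)\, ,
\end{equation}
where $\theta=\tfrac12+\chi'(1+F(w)-E(w))\in[0,1]$. Thus $H$ is strictly convex near every point, and hence on $\R^{d-1}$.

Put $\|z\|=|z_d|\,H(z'/z_d)$ for $z_d\neq0$, and $\|z\|=L|z'|$ for $z_d=0$. This function is even, homogeneous, and positive away from $0$. On each half-space $\pm z_d>0$ it is the perspective of $H$. There it is convex, and the triangle inequality is strict for non-parallel vectors. On the region $|z'|\geq|z_d|$ it equals the ellipsoidal norm $(z_d^2/4+L^2|z'|^2)^{1/2}$. So it is convex near every non-zero point, and it is a strictly convex norm.

The unit sphere is covered by the three open sets $|z'|<2z_d$, $|z'|<-2z_d$ and $|z'|>|z_d|$. The first has the bi-Lipschitz parametrization $w\mapsto(w,1)/H(w)$ with $|w|<2$, and the second is its negative. We have
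\[
u_{(w,1)}=\big(\nabla H(w),\,H(w)-\nabla H(w)\cdot w\big)\qquad\text{and}\qquad\|(v,1)\|-u_{(w,1)}(v,1)=D_H(v,w)\, .
\]
The first formula shows that $x\mapsto u_x$ is $\mu$-continuous on the first two sets. Under the additional assumption, the second formula and~\eqref{eq:DH} give the inequality of $q$-convexity there, because $D_E(v,w)$ is bounded below by a positive multiple of $|v-w|^2$ on bounded sets. Both statements hold on the third set, where the norm is ellipsoidal. So they hold for all sufficiently close pairs of unit vectors. For the remaining pairs they follow from compactness and strict convexity.
\end{proof}

We now describe the points. They have the form
\[
y_n\ =\ (t_n^2,\ t_n^3,\ \xi_n,\ c_n)\, ,\qquad t_n,c_n\in\Z_{>0}\, ,\quad\xi_n\in\{0,1,\ldots,t_n\}^{d-3}\, ,
\]
starting with $t_1=c_1=1$ and $\xi_1=0$. Let
\[
b(t,\tau)\ =\ t^3-\tau^3-\tfrac32\tau(t^2-\tau^2)\ =\ (t-\tau)^2(t+\tau/2)\, .
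\]
This is the height of the curve $(t^2,t^3)$ above its tangent at the parameter $\tau$. For $m<n$ we define a point and an affine function on $\R^{d-1}$ by
\[
w_{nm}=\frac{y_n'-y_m'}{c_n-c_m}\, ,\qquad\ell_{nm}(w)=\frac{2w_2-3t_mw_1}{b(t_n,t_m)}-\frac1{c_n-c_m}\, ,
\]
where $w_1,w_2$ are the first two coordinates of $w$. For $l<k$ we then have
\begin{equation}\label{eq:values}
(c_k-c_l)\,\ell_{nm}(w_{kl})\ =\ 2\,\frac{b(t_k,t_m)-b(t_l,t_m)}{b(t_n,t_m)}-\frac{c_k-c_l}{c_n-c_m}\, .
\end{equation}
In particular, $\ell_{nm}(w_{nm})=1/(c_n-c_m)$. We put
\[
\Gamma(kl,nm)=\ell_{kl}(w_{kl})-\ell_{nm}(w_{kl})\, ,\qquad\delta_n=\frac{2t_n^3}{c_n}\, ,\qquad\sigma_n=\frac{t_{n-1}}{t_n^3}\, .
\]
The next lemma shows that, for a fast-growing sequence, $\ell_{kl}$ is the largest of our affine functions at $w_{kl}$, with an explicit margin.

\begin{lem}\label{lem:step}
Let $n\geq2$, and let $y_1,\ldots,y_{n-1}$ be given with $t_m\geq2t_{m-1}$ and $c_m>c_{m-1}$ for $1<m<n$. There is a $\Lambda_n\geq1$ such that the following hold for all $m<n$ whenever $t_n\geq\Lambda_n$ and $c_n\geq\Lambda_nt_n^3$.
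\begin{itemize}
\item[(i)] We have $t_n\geq2t_{n-1}$, $c_n>c_{n-1}$, $|w_{nm}|\leq\delta_n\leq\delta_{n-1}/2$ and $|\nabla\ell_{nm}|\leq4\sigma_n$. If $n\geq3$, then $\sigma_n\leq\sigma_{n-1}$.
\item[(ii)] If $l<n$, $l\neq m$ and $j=\max(t_l,t_m)$, then
\[
\Gamma(nl,nm)\geq\frac{j^3}{8t_n^3c_n}\, ,\qquad|\nabla\ell_{nl}-\nabla\ell_{nm}|\leq\frac{4j}{t_n^3}\, ,\qquad|w_{nl}-w_{nm}|^2\leq\frac1{16t_n^3c_n}\, .
\]
\item[(iii)] If $l<k<n$, then $\Gamma(kl,nm)$ and $\Gamma(nm,kl)$ are both at least $1/(2c_k)$.
\end{itemize}
\end{lem}

\begin{proof}
Keep the earlier points fixed, and let $t_n$ and $c_n/t_n^3$ tend to infinity. Uniformly in $\xi_n$,
\[
c_n|w_{nm}|/t_n^3\to1\qquad\text{and}\qquad t_n^3\,\nabla\ell_{nm}\to(-3t_m,2,0,\ldots,0)\, .
\]
The last vector has length at most $\sqrt{13}\,t_m<4t_{n-1}$. This gives (i) and the second inequality of (ii). Moreover, $w_{nm}\to0$ and $\ell_{nm}\to0$ pointwise. Hence both quantities in (iii) tend to $1/(c_k-c_l)$, which exceeds $1/c_k$.

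For the first inequality of (ii), equation~\eqref{eq:values} gives
\[
(c_n-c_l)\,\Gamma(nl,nm)\ =\ \frac{2b(t_l,t_m)}{b(t_n,t_m)}+\frac{c_m-c_l}{c_n-c_m}\, .
\]
Since $b(t_l,t_m)\geq j^3/8$ and $b(t_n,t_m)\leq t_n^3$, the first summand is at least $j^3/(4t_n^3)$. The second is $o(1/t_n^3)$. For the third inequality, we note that
\[
w_{nm}-w_{nl}\ =\ \frac{y_l'-y_m'+(c_m-c_l)w_{nl}}{c_n-c_m}\ =\ O(1/c_n)\, ,
\]
and that $1/c_n^2=o(1/(t_n^3c_n))$.
\end{proof}

We call the sequence $(y_n)$ \textbf{admissible} if the conclusions of Lemma~\ref{lem:step} hold for every $n\geq2$. As $\delta_1=2$, we then have $\delta_n\leq1$ for $n\geq2$, and $\delta_n\to0$.

\begin{prop}\label{prop:construction}
Let $(y_n)$ be admissible, and let $\mu$ be a modulus with
\begin{equation}\label{eq:M}
j/t_n^3\ \leq\ 2\mu(j^2/c_n)\qquad\text{for }n\geq2\text{ and }1\leq j\leq t_{n-1}\, .
\end{equation}
Let $F_0$ be a differentiable, strictly convex function on $\R^{d-1}$. Suppose that its gradient is Lipschitz on bounded sets, is $1$-Lipschitz on the Euclidean unit ball, and satisfies
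\begin{equation}\label{eq:F}
|\nabla F_0(w)|\ \leq\ \frac1{32t_n^3}\qquad\text{for }n\geq2\text{ and }|w|\leq\delta_n\, .
\end{equation}
Then there is a strictly convex norm of class $C^{1,\mu}$ with $\|y_n-y_m\|=c_n-c_m+1$ for all large $n$ and all $m<n$. If $D_{F_0}(v,w)\geq\kappa|v-w|^q$ for some $\kappa>0$ and $q\geq2$, then this norm is $q$-convex.
\end{prop}

\begin{proof}
Let $\tilde\ell_{nm}$ be obtained from $\ell_{nm}$ by subtracting the affine function tangent to $F_0$ at $w_{nm}$. Consider two distinct pairs $(n,m)$ and $(k,l)$, and put $s=\min(n,k)$, $t=t_s$ and $c=c_s$. We claim that, for some $j$ with $1\leq j\leq t_{s-1}$,
\begin{equation}\label{eq:claim}
\tilde\ell_{kl}(w_{kl})-\tilde\ell_{nm}(w_{kl})\ \geq\ \frac{j^3}{16t^3c}\qquad\text{and}\qquad|\nabla\tilde\ell_{kl}-\nabla\tilde\ell_{nm}|\ \leq\ \frac{9j}{t^3}\, .
\end{equation}
The left side of the first inequality equals $\Gamma(kl,nm)-D_{F_0}(w_{kl},w_{nm})$. The left side of the second is at most $|\nabla\ell_{kl}-\nabla\ell_{nm}|+\eta$, where $\eta=|\nabla F_0(w_{kl})-\nabla F_0(w_{nm})|$.

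If $k=n$, take $j=\max(t_l,t_m)$. By Lemma~\ref{lem:step}(ii) and the Lipschitz assumption, we have $D_{F_0}(w_{kl},w_{nm})\leq1/(16t^3c)$. Since $c\geq t^3$, we also have $\eta\leq1/t^3$. Now~\eqref{eq:claim} follows from Lemma~\ref{lem:step}(ii).

If $k\neq n$, take $j=t_{s-1}$. Both $w_{kl}$ and $w_{nm}$ have length at most $\delta_s$. By~\eqref{eq:F}, we get $\eta\leq1/(16t^3)$ and $D_{F_0}(w_{kl},w_{nm})\leq2\delta_s\eta\leq1/(4c)$. By Lemma~\ref{lem:step}(i) and (iii), we have $|\nabla\ell_{kl}-\nabla\ell_{nm}|\leq8j/t^3$ and $\Gamma(kl,nm)\geq1/(2c)$. As $j\leq t$, this proves~\eqref{eq:claim}.

Now let $w$ be arbitrary and put $h=|w-w_{kl}|$. By~\eqref{eq:claim},
\[
\tilde\ell_{nm}(w)-\tilde\ell_{kl}(w)\ \leq\ -\frac{j^3}{16t^3c}+\frac{9jh}{t^3}\, .
\]
If $h\leq j^2/(144c)$, the right side is not positive. Otherwise,~\eqref{eq:concave} and~\eqref{eq:M} give
\[
\mu(h)\ \geq\ \frac{\mu(j^2/c)}{144}\ \geq\ \frac{j}{288t^3}\, ,
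\]
so the right side is at most $2592\,h\mu(h)$. Hence Lemma~\ref{lem:extension} applies to the family $(w_{nm},\tilde\ell_{nm})$. Let $F_1$ be the convex function that it provides.

The sum $F=F_0+F_1$ is strictly convex, satisfies $D_F\geq D_{F_0}$, and has a gradient that is $\mu$-continuous on bounded sets. Its values are
\[
F(w_{nm})\ =\ \ell_{nm}(w_{nm})\ =\ \frac1{c_n-c_m}\, .
\]
Taking $m=1$ and $n\to\infty$ shows that $F(0)=0$. Consider the norm given by Lemma~\ref{lem:norm}. Since $|w_{nm}|\leq\delta_n\to0$, for all large $n$ and all $m<n$ we obtain
\[
\|y_n-y_m\|\ =\ (c_n-c_m)\big(1+F(w_{nm})\big)\ =\ c_n-c_m+1\, .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:counter}
Let $d\geq3$. In each of the following classes there is a norm on $\R^d$ that has an infinite integer distance set $S\subset\Z^d$ with no $d+1$ points on a hyperplane:
\begin{itemize}
\item[(i)] the strictly convex norms of class $C^{1,\mu}$, for any modulus $\mu$ with $\mu(t)/t\to\infty$ as $t\to0$;
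\item[(ii)] the $q$-convex norms of class $C^{1,1-1/q}$, for any $2\leq q<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
We choose an admissible sequence recursively and then apply Proposition~\ref{prop:construction}. The set $S$ consists of all $y_n$ with $n$ large.

(i): At step $n$, take $t_n$ large and $c_n\in[\Lambda_nt_n^3,2\Lambda_nt_n^3]$. Then
\[
t_n^3\,\mu(1/c_n)\ \geq\ \frac{c_n\,\mu(1/c_n)}{2\Lambda_n}\, ,
\]
and the right side tends to infinity with $t_n$. Once it exceeds $t_{n-1}$, condition~\eqref{eq:M} holds. After the whole sequence has been chosen, put
\[
F_0(w)\ =\ \sum_{k\geq2}\frac{2^{-k}}{64t_k^3}\,\max(|w|-\delta_{k+1},0)^2\, .
\]
Each square is the squared distance to a ball and has a $2$-Lipschitz gradient. So $\nabla F_0$ is $1$-Lipschitz. Since $\delta_k\to0$, the function $F_0$ is an increasing, strictly convex function of $|w|$, and thus it is strictly convex. For $|w|\leq\delta_n$ only the terms with $k\geq n$ contribute, which gives~\eqref{eq:F}.

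(ii): Let $\alpha=1-1/q\in[1/2,1)$ and $\mu(t)=t^\alpha$. At step $n$, take $t_n$ large and $c_n\in[t_n^{3/\alpha},2t_n^{3/\alpha}]$. As $\alpha<1$, we have $c_n\geq\Lambda_nt_n^3$ for large $t_n$. Moreover, $t_n^3\leq c_n^\alpha\leq2t_n^3$. Therefore
\[
j/t_n^3\ \leq\ 2j/c_n^\alpha\ \leq\ 2(j^2/c_n)^\alpha\qquad\text{for }j\geq1\, ,
\]
which is~\eqref{eq:M}. Let $F_0(w)=\varepsilon|w|^q$ with $\varepsilon>0$. It satisfies the standard inequality $D_{F_0}(v,w)\geq\kappa|v-w|^q$ for some $\kappa>0$. From $t_n^{3q}\leq c_n^{q-1}$ we obtain, for $|w|\leq\delta_n$,
\[
|\nabla F_0(w)|\ \leq\ \varepsilon q\,\delta_n^{q-1}\ \leq\ \varepsilon q\,2^{q-1}/t_n^3\, .
\]
So~\eqref{eq:F} and the Lipschitz assumptions hold for small $\varepsilon$.

It remains to arrange general position. In both cases, for every large value of $t_n$, each of $c_n$ and the coordinates of $\xi_n$ may be chosen freely from at least $t_n$ integers. Enclose each set of at most $d$ earlier points in a hyperplane. The product of the equations of these hyperplanes, evaluated at $(t^2,t^3,\xi,c)$, is a non-zero polynomial in $t,\xi,c$. For all but finitely many $t$ it is a non-zero polynomial in $\xi,c$, of degree bounded independently of $t$. For large $t$ it therefore does not vanish at all permitted choices. Hence we can take $y_n$ outside all these hyperplanes. Then any $d+1$ of the points are affinely independent.
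\end{proof}

A modulus that equals $t\log(1/t)$ near $0$ yields a single strictly convex counterexample that is of class $C^{1,\alpha}$ for every $\alpha<1$. We can now state the full answer.

\begin{cor}\label{cor:dichotomy}
All strictly convex norms on $\R^d$ have the Erd\H{o}s--Anning property if and only if $d\leq2$. For $d\geq3$ the following hold.
\begin{itemize}
\item[(i)] All strictly convex norms of class $C^{1,\mu}$ have the property if and only if $\mu(t)/t$ is bounded.
\item[(ii)] All $q$-convex norms of class $C^{1,\alpha}$ have the property if and only if $\alpha>1-1/q$.
\end{itemize}
\end{cor}

\begin{proof}
The case $d=2$ is~\cite[Theorem 2]{Eppstein1}. Since $\mu(t)/t$ is non-increasing, it is either bounded or tends to infinity as $t\to0$. The remaining claims thus follow from Theorems~\ref{thm:smooth} and~\ref{thm:counter}. For (ii), note that a norm of class $C^{1,1-1/q}$ is of class $C^{1,\alpha}$ for every $\alpha\leq1-1/q$.
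\end{proof}

\section{Outlook}\label{sec:outlook}

Corollary~\ref{cor:dichotomy} describes what can be deduced from smoothness and convexity of power type alone. Theorem~\ref{thm:lp} shows that individual norms may have the Erd\H{o}s--Anning property for other reasons. Its proof depends on the norm being analytic away from finitely many hyperplanes, so it leaves part of the range of Corollary~\ref{cor:Lp} open.

\begin{quest}
Does every finite-dimensional subspace of $L_p$ have the Erd\H{o}s--Anning property when $1<p\leq3/2$?
\end{quest}

In the plane, a non-collinear triple of diameter $\delta$ has only $O(\delta^2)$ points at integer distance from all three of its members~\cite[Theorem 1]{Eppstein1}. Our argument uses that the distant points also have integer distances to each other, and it passes to a limit. It would be interesting to make it effective.

\begin{quest}
Fix a strictly convex norm of class $C^{1,1}$ on $\R^d$. Is the size of an integer distance set bounded in terms of the diameter of any non-collinear triple that it contains?
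\end{quest}

\end{document}
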